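\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{{\rm GL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\so}{\mathring{\sigma}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ord}{ord}

\title[A Desingularization of Secant Varieties]
{A Desingularization of the First Six Secant Varieties of Veronese Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

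\begin{document}

\begin{abstract}
We construct an explicit resolution of singularities for the $r$-th secant variety of the $d$-th Veronese embedding of $\mathbb{P}^{n-1}$, for all $d\geq 3$ and $r\leq\min\{6,n\}$, in every characteristic. The main step is a sequence of weighted blowups, defined for every $r\leq n$, after which the universal form depends on exactly $r$ variables at every point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of any characteristic and $V$ an $n$-dimensional vector space over it. By a form we mean an element of the space $\Gamma^dV\subset V^{\otimes d}$ of symmetric tensors. Fix $d\geq 3$ and $2\leq r\leq n$. The closure $\sigma_r(V)$ of the set of sums $v_1^{\otimes d}+\cdots+v_r^{\otimes d}$ is the affine cone over the $r$-th secant variety $\mathbb{P}\sigma_r(V)$ of the Veronese variety. The classical way to desingularize a secant variety is to use a tautological bundle on the Hilbert scheme of $r$ points. This method has two limitations: the Hilbert scheme is singular when $r,n\geq 4$, and for $d<r-1$ a scheme of length $r$ need not span a space of dimension $r$. In this paper, we overcome both for $r\leq 6$.

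The construction combines (i) weighted blowups along determinantal loci with (ii) an elementary transformation of the underlying vector bundle after each blowup. The \emph{rank} of a form will always mean the dimension of the smallest subspace $S$ such that the form lies in $\Gamma^dS$. A form of full rank is \emph{concise}. Let $\cW_0=\cS$ be the universal subbundle on $\Gr(r,V)$, let $X_0$ be the total space of $\Gamma^d\cS$, and let $\Phi_0$ be the tautological form on $X_0$. For $j=0,\dots,r-1$, we take a weighted blowup $X_{j+1}\to X_j$ of the locus where $\Phi_j$ has rank $j$, and we shrink $\cW_j$ along the exceptional divisor $E_j$ to a bundle $\cW_{j+1}$. The form $\Phi_j$ lifts to a section $\Phi_{j+1}$ of $\Gamma^d\cW_{j+1}$ whose rank is everywhere greater than $j$. Let $Y\subset X_r$ be the proper transform of the subvariety of $X_0$ with fibers $\sigma_r(S)$. It is an orbifold in the sense of \S 2. The main result is

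\begin{thm}\label{Main}
Suppose $r\leq 6$. Put $\widetilde Y=Y$ if $r\leq 5$; if $r=6$, let $\widetilde Y$ be the blowup of $Y$ along the nonsingular center given by Proposition \ref{Six}. Then
\begin{enumerate}
\item $\widetilde Y$ is a nonsingular orbifold, and $\widetilde Y\to\sigma_r(V)$ is proper, birational and $\GL(V)$-equivariant;
\item the exceptional divisors of the blowups are nonsingular on $\widetilde Y$ and intersect transversally;
\item $\sigma_r(V)$ and $\mathbb{P}\sigma_r(V)$ have projective resolutions by nonsingular varieties.
\end{enumerate}
\end{thm}

For larger $r$ we obtain a partial desingularization. Let $W$ be a vector space of dimension $r$ and $\so\subset\sigma_r(W)$ the open set of concise forms.

\begin{thm}\label{AllRanks}
For every $r\leq n$, the morphism $Y\to\sigma_r(V)$ is proper and birational, and $\Phi_r$ defines a smooth morphism $Y\to[\so/\GL(W)]$. If $d\geq r-2$, then every singularity of $Y$ is smoothly equivalent to a singularity of the variety of smoothable algebras of length $r$ at a Gorenstein algebra.
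\end{thm}

The canonical divisor of $\widetilde Y$ can be computed by hand, and this gives

\begin{thm}\label{Rational}
Suppose $\Bbbk$ has characteristic zero and $(r-3)(d-2)<4$. Then the normalization of $\sigma_r(V)$ has rational singularities. In particular, this holds for cubic forms and all $r\leq 6$.
\end{thm}

We do not resolve $\sigma_r(V)$ for $r\geq 7$ or $r>n$, and we do not decide whether it is normal. In characteristic zero the mere existence of a resolution is of course due to Hironaka.

Resolutions by secant bundles have been used extensively for sufficiently positive embeddings, see for instance \cite{Bert,Ull,ENP}. The work closest to ours is that of Jagie{\l}{\l}a and Jelisiejew \cite{JJ}. They introduced the idea of replacing a secant variety by a projective model all of whose points are concise tensors. They construct such models for Segre varieties, obtain resolutions for $r\leq 4$, and announce a description for $r=5$. They also prove, by a computer localization, that the normalization of the fourth secant variety of $(\mathbb{P}^3)^3$ has rational singularities. Their construction modifies one tensor factor at a time, so it does not preserve symmetry; ours modifies all factors at once, which is the reason for the weights. For Veronese varieties the case $r=4$ can also be deduced from the desingularization of the Hilbert scheme of four points \cite{Katz,JJ}. We know of no earlier explicit resolution for $r=5,6$, nor of an existence result for them in positive characteristic. The order of our blowups is the one used for complete quadrics and complete collineations \cite{Vai82,Vai84}, and the elementary transformations are in the spirit of Langton \cite{Lan}. Our study of $\so$ uses centroids as in \cite{JLP,JJ} and limits of ideals as in \cite{BB14,BB21}. The points of $\so$ that do not come from algebras go back to \cite{BB15}; see \cite{HMV,FOS} for more on forms of minimal border rank.

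Here is the plan of the proof. In \S 3, we find a product decomposition of the space of tensors near each rank stratum. We show that it determines a canonical weighted blowup, and that the transformed tensor is again a versal family. This last fact is what allows the step to be repeated, and it holds for tensors of any symmetry type. In \S 4, we determine the singularities of $\so$. Most of its points come from Gorenstein algebras. For $r\leq 6$ or $d\geq r-2$ the remaining points degenerate to one of three models, at which $\so$ turns out to be nonsingular. In \S 5, we carry out the blowups and prove the three theorems. The tangent spaces at the three models are computed in \S 6.

\section{Preliminaries}

Fix a subset of the group algebra of the symmetric group on $d$ letters, and let $P(W)\subset W^{\otimes d}$ be the subspace which it annihilates. The main example is $P=\Gamma^d$; in characteristic zero all Schur functors arise in this way. The construction is functorial and applies to vector bundles. The \emph{support} of $F\in P(W)$ is the smallest subspace $S$ with $F\in P(S)$. Its annihilator consists of the elements of $W^\vee$ whose contraction with $F$ vanishes in every slot. The \emph{rank} of $F$ is $\dim S$, a lower semicontinuous function of $F$, and $F$ is \emph{concise} if $S=W$.

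By an \emph{orbifold} we mean a separated quotient stack of a scheme of finite type by a torus. Its stabilizers are finite diagonalizable group schemes, possibly nonreduced. We write $\Theta=[\mathbb{A}^1/\Gm]$; an effective Cartier divisor defines a morphism to $\Theta$.

Next we recall weighted blowups \cite{ATW,QR,Wlo}. Let $Z$ be a nonsingular closed subvariety of a nonsingular variety $X$. A \emph{weighted center} on $Z$ is a sequence of ideals $I_m$, $m\in\mathbb{Z}$, trivial off $Z$, with the following property. Locally along $Z$ there are equations $\nu_1,\dots,\nu_c$ of $Z$ with independent differentials, and positive weights $w_1,\dots,w_c$, such that $I_m$ is generated by the monomials of weight at least $m$. Put
\[
\mathbb{B}=\Spec_X\bigoplus_{m\in\mathbb{Z}}I_me^{-m}.
\]
Locally $\mathbb{B}$ is obtained by substituting $\nu_i=e^{w_i}\nu_i'$. Let $\mathbb{B}^+$ be the complement of $\{\nu'_1=\cdots=\nu'_c=0\}$. The weighted blowup is $[\mathbb{B}^+/\Gm]$, with exceptional divisor $E=\{e=0\}$. It is nonsingular, proper over $X$, and an isomorphism off $Z$. The bundle $\cO(-E)$ is relatively ample, the relative canonical divisor is $(\sum w_i-1)E$, and the construction commutes with smooth base change.

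To pass from orbifolds to varieties we use the following result.

\begin{thm}[Bergh \cite{Bergh}]\label{Bergh}
Let $X$ be a smooth algebraic stack of finite type over $\Bbbk$ with finite inertia and diagonalizable stabilizers. There is a sequence $X'\to X$ of blowups along smooth centers and root constructions along smooth divisors such that the coarse space of $X'$ is smooth. The induced morphism of coarse spaces is projective and birational.
\end{thm}

Lastly, we need a standard consequence of the Buchsbaum--Eisenbud structure theorem.

\begin{thm}[\cite{BE,Kle}]\label{Unobstructed}
A finite Gorenstein $\Bbbk$-algebra whose local factors have embedding dimension at most three has unobstructed deformations.
\end{thm}

This holds in every characteristic. Indeed, a deformation of a local factor over an Artin ring is defined in three variables by the Pfaffians of an alternating matrix, and the matrix can be lifted.

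\section{The space of tensors and its rank strata}

Let $W$ have dimension $r$ and fix $0\leq j<r$. Let $U_j\subset P(W)$ be the open set of tensors of rank at least $j$, and let $Z_j\subset U_j$ be the reduced closed subscheme of tensors of rank $j$.

Choose a decomposition $W=W'\oplus W''$ with $\dim W'=j$. Let $\lambda(t)$ act by $1$ on $W'$ and by $t$ on $W''$. It defines a grading $P(W)=P_0\oplus\cdots\oplus P_d$ with $P_0=P(W')$, and we write $F=\sum F_i$. The vector group $\mathfrak{u}=\Hom(W',W'')$ acts on $W$ by $1+u$. This action fixes $F_0$ and adds to $F_1$ the tensor $u\cdot F_0$, the sum of the results of applying $u$ in each slot of $F_0$.

If $F_0\in P(W')$ is concise, then $u\mapsto u\cdot F_0$ is injective. Indeed, the $d$ terms lie in different summands of $W^{\otimes d}$, so $u\cdot F_0=0$ forces the image of $u^\vee$ to annihilate the support of $F_0$. Given a concise element of $P_0$, we can therefore choose an open neighborhood $B$ consisting of concise elements, and a subspace $N_1\subset P_1$, such that $P_1=\mathfrak{u}\cdot F_0\oplus N_1$ for all $F_0\in B$. Put $N=N_1\oplus P_2\oplus\cdots\oplus P_d$.

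\begin{lemma}\label{Chart}
The morphism
\[
\Psi:\mathfrak{u}\times B\times N\to P(W),\qquad (u,F_0,\nu)\mapsto(1+u)(F_0+\nu)
\]
is an isomorphism onto the open subset $\{F\,|\,F_0\in B\}$ of $U_j$, and $\Psi^{-1}(Z_j)=\{\nu=0\}$. In particular, $Z_j$ is nonsingular, and the supports form a subbundle $\mathcal{K}$ of $W\otimes\cO_{Z_j}$.
\end{lemma}
\begin{proof}
If $F_0\in B$, there is a unique $u$ with $F_1-u\cdot F_0\in N_1$, and it depends algebraically on $F$. Then $(1+u)^{-1}F\in F_0+N$, which gives the inverse of $\Psi$. The support of $F$ projects onto $W'$ since $F_0$ is concise. Hence $F$ has rank at least $j$. Equality holds exactly when the support is the graph of some $u\in\mathfrak{u}$, that is, when $F=\Psi(u,F_0,0)$. Finally, every point of $Z_j$ lies in such a chart: take $W'$ to be its support.
\end{proof}

In each chart, the linear coordinates on $N$ with their $\lambda$-weights define a weighted center $(I_m)$ on $Z_j$.

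\begin{prop}\label{Center}
These weighted centers glue to a $\GL(W)$-invariant weighted center on $Z_j\subset U_j$.
\end{prop}
\begin{proof}
We describe $I_m$ without using a chart. Call an arc $F(t)\in P(W)[[t]]$ \emph{admissible} if $F(0)$ has rank $j$ and
\[
F(t)\in P\big(S[[t]]+tW[[t]]\big),
\]
where $S$ is the support of $F(0)$. We claim that a function $f$ on an open subset of the chart lies in $I_m$ if and only if it vanishes to order at least $m$ on all admissible arcs centered in that subset. The proposition follows from this claim.

Let $F(t)$ be admissible. The action of $\mathfrak{u}$ preserves the coordinate $\nu$, so we may assume that $S=W'$. Then $F(t)=\lambda(t)G(t)$ with $G(t)\in P(W)[[t]]$. Since $G(0)_0=F(0)\in B$, the arc $G(t)$ lies in the chart. Now
\[
\lambda(t)\Psi(u,F_0,\nu)=\Psi(tu,F_0,\lambda(t)\nu),
\]
so a coordinate of weight $i$ on $N$ vanishes to order at least $i$ on $F(t)$. This proves one direction.

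Conversely, expand $f$ along $Z_j$ as a power series in $\nu$. For constant $(u,F_0,\nu)$, the arc $\Psi(u,F_0,\lambda(t)\nu)$ is admissible. The coefficient of $t^i$ in the restriction of $f$ to this arc is the value of the weight $i$ part of $f$. If these values vanish for all $i<m$ and all $(u,F_0,\nu)$, then $f\in I_m$.
\end{proof}

From now on we assume that $P(W)$ contains a concise tensor, so that $Z_j$ is nowhere dense. Let $\widetilde U_j=[\mathbb{B}^+/\Gm]$ be the weighted blowup of $U_j$ along this center. Its exceptional divisor $E$ maps to $Z_j$, and we define
\[
\cW^+=\ker\big(W\otimes\cO_{\widetilde U_j}\to(W/\mathcal{K})|_E\big).
\]
This is a $\GL(W)$-equivariant vector bundle of rank $r$. Define the integer $c$ by $\det P(W)=(\det W)^{\otimes c}$.

\begin{prop}\label{Step}
\begin{enumerate}
\item The tautological tensor lifts uniquely to a section $F^+$ of $P(\cW^+)$, and $F^+$ has rank at least $j+1$ everywhere.
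\item The morphism $[\widetilde U_j/\GL(W)]\to[U_{j+1}/\GL(W)]\times\Theta$ defined by $(\cW^+,F^+)$ and $E$ is smooth.
\item $\det\cW^+=\det W\otimes\cO(-(r-j)E)$ and $K_{\widetilde U_j/U_j}=\big((c-j)(r-j)-1\big)E$.
\end{enumerate}
\end{prop}
\begin{proof}
Nothing changes off $Z_j$, so we work over a chart. There $\mathbb{B}^+=\mathfrak{u}\times B\times(N\setminus 0)\times\mathbb{A}^1$, and the map to $U_j$ is
\[
(u,F_0,\nu,e)\mapsto(1+u)\lambda(e)(F_0+\nu).
\]
The endomorphism $(1+u)\lambda(e)$ maps $W\otimes\cO$ isomorphically onto $\cW^+$. In this frame the lift is $F^+=F_0+\nu$. It is unique because $P(\cW^+)\to P(W)\otimes\cO$ is an isomorphism off $E$. Since $\nu\neq 0$, Lemma \ref{Chart} shows that $F^+$ has rank greater than $j$. This proves (1).

For (2) it suffices to show that the morphism
\[
\GL(W)\times\mathbb{B}^+\to P(W)\times\mathbb{A}^1,\qquad(g,u,F_0,\nu,e)\mapsto(g(F_0+\nu),e)
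\]
is smooth. By equivariance we may check this at $g=1$. There the differential is surjective, because $\Psi$ is an open immersion.

The first formula in (3) follows from the frame above. The weights of $\lambda$ on $P(W)$ add up to $c(r-j)$, and $N$ is obtained by omitting $P_0$ and $j(r-j)$ coordinates of weight one. This gives the second formula.
\end{proof}

\section{More about concise forms}

In this section $P=\Gamma^d$. We put $T=W^\vee$ and regard $F\in\Gamma^dW$ as a symmetric $d$-linear function on $T$, or as a linear function on $\Sym^dT$. The variety $\sigma_r(W)$ is the closure of the orbit of the \emph{Fermat form} $\sum w_i^{\otimes d}$, where $w_1,\dots,w_r$ is a basis of $W$.

The \emph{centroid} of $F$ is
\[
C(F)=\{a\in\End T\,|\,F(at_1,t_2,\dots,t_d)\text{ is symmetric}\}.
\]
It is the kernel of a linear map $\gamma_F$ which depends linearly on $F$. An element of $C(F)$ can be moved from any slot to any other. For $a,b\in C(F)$, both $F(abt_1,t_2,t_3,\dots)$ and $F(bat_1,t_2,t_3,\dots)$ therefore equal $F(t_1,at_2,bt_3,\dots)$. Hence the centroid of a concise form is a commutative subalgebra of $\End T$. The same holds over any base ring, for forms that are concise in every fiber.

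We call $F$ \emph{algebraic} if
\begin{equation}\label{Alg}
F(t_1,\dots,t_d)=\varepsilon(t_1\cdots t_d)
\end{equation}
for a commutative unital algebra structure $A$ on $T$ and a linear function $\varepsilon$ such that $\varepsilon(t_1t_2)$ is nondegenerate. Then $A$ is Gorenstein, $F$ is concise, and $C(F)=A$, since $a\in C(F)$ satisfies $a(t)=a(1)t$. The Fermat orbit corresponds to $A\simeq\Bbbk^r$. An automorphism of the Fermat form permutes the primitive idempotents of its centroid, so the stabilizer is finite and $\dim\so=r^2$. A point of $\so$ which is not algebraic is called \emph{wild}.

Let $\cA$ be the reduced closure of the locus of algebras isomorphic to $\Bbbk^r$ in the scheme of all commutative unital algebra structures on $T$. This is the variety of smoothable algebras.

\begin{prop}\label{Equivalence}
The algebraic forms make up an open subset of $\so$. The pairs $(F,w)$, where $F$ lies in this subset and $w$ generates the $C(F)$-module $T$, form a variety which is smooth over both $\so$ and $\cA$. The image of $(F,w)$ in $\cA$ is isomorphic to $C(F)$.
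\end{prop}
\begin{proof}
Let $D$ be the locally closed determinantal scheme of concise forms for which $\gamma_F$ has rank exactly $r^2-r$. On $D$ the centroids form a bundle of commutative algebras of rank $r$, compatible with base change. Let $D'\subset D\times T$ be the open subscheme where $w$ generates $T$. A point of $D'$ with values in any ring identifies $T$ with the centroid, and (\ref{Alg}) holds with $\varepsilon=F(-,w,\dots,w)$. Conversely, (\ref{Alg}) and $w=1$ define a point of $D'$. Thus $D'$ is the scheme of pairs $(A,\varepsilon)$ with $\varepsilon$ nondegenerate. It is smooth over $D$ and over the scheme of algebras.

By semicontinuity, $\gamma_F$ has rank at most $r^2-r$ on $\so$. So $\so\cap D$ is open in $\so$, and it is the reduced closure of the Fermat orbit in $D$. Taking reduced closures commutes with smooth base change, so $\so\cap D$ and $\cA$ have the same preimage in $D'$.
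\end{proof}

We turn to wild forms. For a vector space $U$, put $D_eU=(\Sym^eU)^\vee$. We write the contraction $\Sym^aU\times D_eU\to D_{e-a}U$ as a product.

\begin{lemma}\label{Iota}
Let $\dim U=2$ and $e\geq 2$. A linear map $\iota:D_eU\to U$ such that $\iota(x)x'=\iota(x')x$ for all $x,x'$ is zero.
\end{lemma}
\begin{proof}
Suppose $\iota$ has rank $\rho\in\{1,2\}$. Its kernel has dimension $e+1-\rho$ and is annihilated by its image. But the annihilator of the image has dimension $2-\rho$.
\end{proof}

We define three model forms, with $\dim U=2$. On $T=U\oplus D_{d-1}U$, let $G_d$ be given by
\[
G_d(x,w_2,\dots,w_d)=x(w_2\cdots w_d),\qquad x\in D_{d-1}U,\ w_i\in U.
\]
On $T=U\oplus\Bbbk z\oplus D_2U$, let $G'$ and $G''$ be the cubic forms extending $G_3$ with
\[
G'(z,z,z)=1,\qquad G''(z,z,w)=\ell(w)\quad(w\in U),
\]
where $\ell\in U^\vee$ is nonzero. In each case, the values on all other combinations of summands are zero.

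\begin{prop}\label{Wild}
Let $F\in\so$ be wild. Then $d\leq r-2$. If $d=r-2$, the orbit closure of $F$ contains $G_d$. If $(r,d)=(6,3)$, it contains $G'$ or $G''$.
\end{prop}
\begin{proof}
There is a form over $\Bbbk[[t]]$ which specializes to $F$ and equals $\sum w_i^{\otimes d}$ for a basis $w_i$ of $W((t))$. Take the ideal of all polynomials in $\Sym T\otimes\Bbbk[[t]]$ that vanish on the lines spanned by the $w_i$, and let $J\subset\Sym T$ be its specialization. Then $\Sym T/J$ has Hilbert function $(1,r,r,\dots)$, and $F$ vanishes on $J_d$.

Let $J^{\rm sat}$ be the saturation of $J$. It defines a scheme $Z$ of length $r$. The Hilbert function $h$ of $\Sym T/J^{\rm sat}$ increases strictly until it reaches $r$, because this ring has a linear nonzerodivisor. The module $L=J^{\rm sat}/J$ has $\dim L_i=r-h_i$ for $i\geq 1$. Put $X=L_1\subset T$.

If $X=0$, then $h_i=r$ for all $i\geq 1$. Thus $T=H^0(\cO_Z(1))$, and $F$ factors through $H^0(\cO_Z(d))$. After trivializing $\cO_Z(1)$ we obtain (\ref{Alg}), and $\varepsilon$ is nondegenerate since $F$ is concise. As $F$ is wild, we must have $X\neq 0$. By conciseness $F$ is nonzero on $X\cdot\Sym^{d-1}T$, so $L_d\neq 0$. Therefore
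\begin{equation}\label{Growth}
d+1\leq h_1+d-1\leq h_d\leq r-1,
\end{equation}
which proves the first assertion.

Let $T_0=\{t\in T\,|\,F(tL_{d-1})=0\}$ and $U'=T/T_0$. Then $\dim U'\leq\dim L_{d-1}$, and $F(X,T_0,T,\dots,T)=0$. By conciseness, $F$ embeds $X$ into $D_{d-1}U'$. Since $F$ is symmetric, the projection $\iota:X\to U'$ satisfies $\iota(x)x'=\iota(x')x$.

Suppose $d=r-2$. Then $h_i=i+1$ for $i\leq d$, so $\dim X=d$ and $\dim L_{d-1}=2$. This forces $\dim U'=2$ and $X=D_{d-1}U'$. By Lemma \ref{Iota}, $X\subset T_0$, and the two have the same dimension. Choose a complement $U$ of $X$. Then $F$ is the sum of $G_d$ and a form on $U$. Scaling $U$ by $t$ and $X$ by $t^{1-d}$, we get the limit $G_d$ at $t=0$.

Suppose $(r,d)=(6,3)$. We claim that there are subspaces $X_0\subset X_1\subset T$ of dimensions $3$ and $4$ such that $F(X_0,X_1,T)=0$ and $F$ identifies $X_0$ with $D_2(T/X_1)$. By (\ref{Growth}) there are two cases.

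(i) $h_1=3$. Then $h_2=4$, so $\dim X=3$ and $\dim L_2=2$. As above, $\dim U'=2$, $X=D_2U'$ and $\iota=0$. Take $X_0=X$ and $X_1=T_0$.

(ii) $h_1=2$. Then $h_2=3$, so $\dim X=4$ and $\dim L_2=3$. This forces $\dim U'=3=\dim T_0$, and hence $\iota$ has rank $\rho\geq 1$. The kernel of $\iota$ has dimension $4-\rho$. It lies in $D_2(U'/\Img\iota)$, which has dimension $3,1,0$ for $\rho=1,2,3$. So $\rho=1$. Take $X_0=\ker\iota$ and $X_1=\ker(T\to U'/\Img\iota)$.

Now write $X_1=\Bbbk z\oplus X_0$ and $T=U\oplus X_1$. If $F(z,z,z)\neq 0$, we may assume that it is $1$. Scaling $U,z,X_0$ by $t,1,t^{-2}$ then gives the limit $G'$. If $F(z,z,z)=0$, then $\ell=F(z,z,-)$ is nonzero on $U$; otherwise $z-x$ would have zero contraction with $F$ for a suitable $x\in X_0$. In this case, scaling by $t^2,t^{-1},t^{-4}$ gives the limit $G''$.
\end{proof}

\begin{prop}\label{Models}
If one of the forms $G_d$, $G'$, $G''$ lies in $\so$, then it is a nonsingular point of $\so$.
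\end{prop}

The proof is a computation whose details are not needed elsewhere, and we postpone it to \S 6. Since the singular locus of $\so$ is closed and invariant, the last two propositions give

\begin{cor}\label{WildSmooth}
If $r\leq 6$ or $d\geq r-2$, then $\so$ is nonsingular at every wild form.
\end{cor}

A local Gorenstein algebra of embedding dimension $e\geq 2$ has length at least $e+2$. So for $r\leq 6$, Theorem \ref{Unobstructed} applies to every Gorenstein algebra except the local ones with Hilbert function $(1,4,1)$. Where it applies, the scheme of algebras is nonsingular, and so is its irreducible component $\cA$. For $r=6$, let $\Sigma\subset\so$ be the set of algebraic forms whose algebra has type $(1,4,1)$.

\begin{prop}\label{Six}
If $r\leq 5$, then $\so$ is nonsingular. If $r=6$, then $\Sigma$ is a nonsingular closed subvariety of $\so$, and the blowup of $\so$ along $\Sigma$ is nonsingular with nonsingular exceptional divisor.
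\end{prop}
\begin{proof}
By Proposition \ref{Equivalence} and Corollary \ref{WildSmooth}, $\so$ is nonsingular for $r\leq 5$, and it is nonsingular off $\Sigma$ for $r=6$. Let $r=6$.

We first show that $\Sigma$ is closed. For $F\in\Sigma$, the socle and the maximal ideal give a line $\Bbbk s$ in a hyperplane $\mathfrak{m}\subset T$ such that
\[
F(\mathfrak{m},\mathfrak{m},\mathfrak{m},T,\dots,T)=0,\qquad F(s,\mathfrak{m},T,\dots,T)=0.
\]
The existence of such a flag is a closed condition. Conversely, let a concise $F$ have such a flag. Choose $w\notin\mathfrak{m}$, and put $\varepsilon=F(-,w,\dots,w)$ and $q=F(-,-,w,\dots,w)$. By conciseness, $q$ is nondegenerate on $\mathfrak{m}/\Bbbk s$, and we can normalize $\varepsilon(s)=1$. Then (\ref{Alg}) holds for the algebra with unit $w$ and product $xy=q(x,y)s$ on $\mathfrak{m}$.

By Proposition \ref{Equivalence}, it remains to prove the assertions for the locus of type $(1,4,1)$ in $\cA$. Write $T=\Bbbk 1\oplus E\oplus\Bbbk s$. Each nondegenerate symmetric bilinear form $q$ on $E$ defines a graded algebra $A_q$ of type $(1,4,1)$, and every algebra of this type is isomorphic to some $A_q$.

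All the $A_q$ lie in $\cA$. To see this, choose a linear function $\varepsilon$ on $\Bbbk^6$ whose coefficients are nonzero, are not all equal, and have sum zero. The associated graded algebra of the filtration $\Bbbk 1\subset\ker\varepsilon\subset\Bbbk^6$ is an $A_q$ with $q$ not alternating (compare \cite{HJNY}). Such forms $q$ make up one dense orbit.

The map sending an algebra to its unit is a locally trivial fibration, so we fix the unit $1$. For $x,y\in E$, write
\[
xy=q(x,y)s+b(x,y)+c(x,y),\qquad sx=\alpha(x)s+\beta(x)+\gamma(x),
\]
where $b,\beta$ take values in $E$ and $c,\gamma$ in $\Bbbk 1$. The grading of $T$ gives $q$ weight $0$, the coordinates $b,\alpha$ weight $1$, and all other coordinates, including those of $s^2$, weight at least $2$. Fix $x_1,x_2\in E$, and work over the open set $Q$ of nondegenerate $q$ with $q(x_1,x_2)\neq 0$. There is a unique way to add an element of $\Bbbk 1\oplus E$ to $s$ so that
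\begin{equation}\label{Gauge}
b(x_1,x_2)=0,\qquad c(x_1,x_2)=0.
\end{equation}
Thus, up to a smooth factor, $\cA$ is the subvariety $C$ defined by (\ref{Gauge}). The ring $\cO(C)$ is nonnegatively graded, with degree zero part $\cO(Q)$.

We claim that a tangent vector of weight at least $2$ at $A_q$ is zero. To first order, the identity $(xy)w=(xw)y$ gives
\[
q(x,y)\beta(w)+c(x,y)w=q(x,w)\beta(y)+c(x,w)y,\qquad q(x,y)\gamma(w)=q(x,w)\gamma(y).
\]
Taking independent $y,w\in x^\perp$, we see that $c(x,-)$ vanishes on $x^\perp$ for every $x$. So $c$ is a multiple of $q$, and $c=0$ by (\ref{Gauge}). Given $w$, take $x\neq 0$ in $w^\perp$ and $y\notin x^\perp$; this gives $\beta(w)=0$ and $\gamma(w)=0$. Finally, $(x_1x_2)s=(sx_1)x_2$ shows that the variation of $s^2$ vanishes. This proves the claim. By the graded Nakayama lemma, $\cO(C)$ is generated over $\cO(Q)$ in degree one. In other words, $C$ is a cone in the vector bundle $\mathcal{E}$ over $Q$ with coordinates $(b,\alpha)$.

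For $\xi\in E^\vee$, consider the substitution $x\mapsto x+\xi(x)$, followed by the change of $s$ which restores (\ref{Gauge}). It preserves $C$ and $q$. Since it is homogeneous with $\xi$ of weight one, it acts on $\mathcal{E}$ as the translation by a vector depending linearly on $\xi$. For $q(x,y)=0$ this vector has $b(x,y)=\xi(x)y+\xi(y)x$, so it is nonzero if $\xi\neq 0$. These vectors therefore form a subbundle $\mathcal{L}\subset\mathcal{E}$, and $C$ is the preimage of a cone $\overline C\subset\mathcal{E}/\mathcal{L}$.

A point of $C$ has type $(1,4,1)$ if and only if it lies in $\mathcal{L}$. Indeed, for such a point a substitution moves $E$ into the maximal ideal, and then (\ref{Gauge}) says that $s$ spans the socle. So the center $\mathcal{L}$ is nonsingular. Every point of $C$ degenerates to some $A_q$ and is therefore Gorenstein. Hence $C\setminus\mathcal{L}$ is nonsingular, and so is $\mathbb{P}(\overline C)$. The blowup of $\overline C$ along its zero section is the total space of $\cO(-1)$ on $\mathbb{P}(\overline C)$. The blowup of $C$ along $\mathcal{L}$ is smooth over it, which completes the proof.
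\end{proof}

\section{Successive blowups and main theorems}

We first construct the blowups for any $P$ such that $P(W)$ contains a concise tensor. Let $X_0$ be the total space of $P(\cS)$ over $\Gr(r,V)$, with the bundle $\cW_0=\cS$ and the tautological tensor $\Phi_0$. It is projective over $P(V)$, and the classifying morphism $X_0\to[U_0/\GL(W)]$ is smooth. Given $X_j$ and a tensor $\Phi_j$ of rank at least $j$ on it, we put
\[
X_{j+1}=X_j\times_{[U_j/\GL(W)]}[\widetilde U_j/\GL(W)].
\]
Let $\cW_{j+1}$, $\Phi_{j+1}$ and $E_j$ be the pullbacks of $\cW^+$, $F^+$ and $E$. We use the same symbols for the pullbacks of divisors and bundles to later stages.

\begin{thm}\label{Tower}
For $0\leq j\leq r$, the morphism
\[
X_j\to[U_j/\GL(W)]\times\Theta^j
\]
defined by $\Phi_j$ and $E_0,\dots,E_{j-1}$ is smooth. The stack $X_j$ is a nonsingular orbifold with an action of $\GL(V)$. It is proper over $P(V)$, and its coarse space is projective over $P(V)$. The complement of $\bigcup E_j$ in $X_r$ maps isomorphically onto the locus of tensors of rank $r$ in $P(V)$.
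\end{thm}
\begin{proof}
We use induction on $j$. By base change, $X_{j+1}$ is smooth over $[\widetilde U_j/\GL(W)]\times\Theta^j$. Proposition \ref{Step}(2) then gives the first assertion for $j+1$. Again by smooth base change, $X_{j+1}\to X_j$ is a weighted blowup. If $X_j=[T_j/\Gm^j]$, then $X_{j+1}=[T_{j+1}/\Gm^{j+1}]$, where $T_{j+1}$ is the scheme $\mathbb{B}^+$ formed over $T_j$. The center is invariant under $\GL(V)$, so the action lifts. Properness and projectivity hold for each weighted blowup.

The complement of the $E_j$ is the open subset of $X_0$ where $\Phi_0$ is concise. By Lemma \ref{Chart} applied to $V$, the support is a morphism from the rank $r$ locus of $P(V)$ to $\Gr(r,V)$. This gives the inverse map.
\end{proof}

We return to $P=\Gamma^d$.

\begin{proof}[Proof of Theorem \ref{AllRanks}]
The preimage of $[\so/\GL(W)]$ in $X_r$ is closed, and it is smooth over $[\so/\GL(W)]\times\Theta^r$. Hence it is reduced, and the complement of the $E_j$ is dense in it. So this preimage is the proper transform $Y$. The complement of the $E_j$ in $Y$ is the bundle over $\Gr(r,V)$ with fiber $\so$. By Theorem \ref{Tower}, it is embedded in $\Gamma^dV$ as a dense open subset of $\sigma_r(V)$. This proves the first assertion. The second follows from Proposition \ref{Equivalence} and Corollary \ref{WildSmooth}.
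\end{proof}

For $r\leq 5$ put $M=\so$ and $E_\Sigma=0$. For $r=6$, let $M$ be the blowup of $\so$ along $\Sigma$, with exceptional divisor $E_\Sigma$. Then
\[
\widetilde Y=X_r\times_{[U_r/\GL(W)]}[M/\GL(W)].
\]

\begin{proof}[Proof of Theorem \ref{Main}]
The orbifold $\widetilde Y$ is smooth over $[M/\GL(W)]\times\Theta^r$. So (1) and (2) follow from Proposition \ref{Six} and Theorem \ref{AllRanks}. Applying Theorem \ref{Bergh} to $\widetilde Y$, we obtain a projective resolution of $\sigma_r(V)$.

The first blowup is along the zero section, with all weights equal to $d$. Thus $E_0\subset X_1$ is a $\mu_d$-gerbe over $\mathbb{P}(\Gamma^d\cS)$. The divisor $E_0$ on $\widetilde Y$ is therefore a nonsingular orbifold over $\mathbb{P}\sigma_r(V)$. The complement of the other exceptional divisors is dense in it, and is a $\mu_d$-gerbe over a dense open subset of $\mathbb{P}\sigma_r(V)$. So its coarse space is projective and birational over $\mathbb{P}\sigma_r(V)$, and we apply Theorem \ref{Bergh} once more.
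\end{proof}

For the rest of this section, $\Bbbk$ has characteristic zero and $r\leq 6$. Put $\kappa=2d/(d-2)$, and let $H=\det\cS^\vee$ be the Pl\"ucker class.

\begin{prop}\label{Canonical}
We have
\[
K_{\widetilde Y}\sim_{\mathbb{Q}}(\kappa-n)H+\sum_{j=0}^{r-1}\big((r-j)(\kappa-j)-1\big)E_j+7E_\Sigma.
\]
\end{prop}
\begin{proof}
We begin by finding the divisors in the complement of the Fermat orbit in $\so$. The flags in the proof of Proposition \ref{Wild} bound the dimension of the wild locus. The bound is $2d+(d^2+d+1)=r^2-r-1$ if $d=r-2$, and $11+19=30$ if $(r,d)=(6,3)$. So the wild locus contains no divisor.

There are only finitely many algebras of length $r\leq 6$ up to isomorphism \cite{Poo}. Each smoothable Gorenstein algebra $A$ gives a single orbit in $\so$, because its units are $d$-th powers. This orbit has codimension $\dim\Aut A$ by Proposition \ref{Equivalence}. A local factor $\Bbbk[x]/(x^l)$ contributes $l-1$ to this dimension. A local factor of embedding dimension $e\geq 2$ contributes at least $e$, through the derivations with values in the socle. So the only divisor is the orbit closure $D$ of the form with algebra $\Bbbk[x]/(x^2)\times\Bbbk^{r-2}$. In polynomial notation this form is $x^{d-1}y+z_3^d+\cdots+z_r^d$.

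Let $\omega$ be an invariant volume form on $\GL(W)$. The pluricanonical form $\Omega=\det^{2d}\cdot\,\omega^{\otimes(d-2)}$ descends to the Fermat orbit, and $g^*\Omega=\det(g)^{2d}\Omega$. We compute its order along an invariant prime divisor $D'$ of $M$ as follows. Suppose that a one-parameter subgroup $\lambda$ fixes a nonsingular point of $D'$ which lies on no other boundary divisor. Let $\tau$ be the sum of its weights on the tangent space of $M$ there, and $\nu\neq 0$ its weight on the normal line of $D'$. Comparing weights in the leading term of $\Omega$ gives
\begin{equation}\label{Order}
\frac{\ord_{D'}\Omega}{d-2}=\frac{\kappa\langle\det,\lambda\rangle-\tau}{\nu}.
\end{equation}

For $D$, let $\lambda$ have weights $1,1-d,0,\dots,0$ on $x,y,z_3,\dots,z_r$. It spans the Lie algebra of the stabilizer, so the weights along the orbit add up to zero. The curve
\[
\frac{(x+\sqrt t\,y)^d-(x-\sqrt t\,y)^d}{2d\sqrt t}+z_3^d+\cdots+z_r^d
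\]
lies in $\so$. Its tangent vector is a nonzero multiple of $x^{d-3}y^3$, which is not tangent to the orbit. So $\tau=\nu=-2d$. Since $\langle\det,\lambda\rangle=2-d$, the value of (\ref{Order}) is $0$.

For $E_\Sigma$, take the form $F$ of a graded algebra $A=A_q$, with $\varepsilon$ the coefficient of $s$. Let $\lambda$ act with weight $2-di$ on the degree $i$ part of $T=A$. It fixes $F$, and on $W$ we have $\langle\det,\lambda\rangle=6d-12$. Through its action on the centroid, the Lie algebra of the stabilizer of $F$ is isomorphic to $\Der A$. Apart from degree zero, $\Der A$ has only the $4$-dimensional part $\Hom(E,\Bbbk s)$, of weight $-d$. So the weights along the orbit $\Sigma$ add up to $4d$. By the proof of Proposition \ref{Six}, $\lambda$ acts on the normal cone of $\Sigma$ at $F$ with the single weight $d$. It thus fixes the fiber of $E_\Sigma$ over $F$ pointwise. At a general point of any component of this fiber we have $\nu=d$ and $\tau=5d$. The value of (\ref{Order}) is $(12d-5d)/d=7$.

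It follows that the canonical class of $[M/\GL(W)]$ is $-\kappa\det W+7E_\Sigma$. In the same way, the canonical class of $[U_r/\GL(W)]$ is $-c\det W$. Therefore
\[
K_{\widetilde Y}\sim_{\mathbb{Q}}(K_{X_r}+c\det\cW_r)-\kappa\det\cW_r+7E_\Sigma.
\]
We have $K_{X_0}+c\det\cW_0=K_{\Gr(r,V)}=-nH$. Applying Proposition \ref{Step}(3) at each step, we obtain
\[
K_{X_r}+c\det\cW_r=-nH-\sum_j\big(j(r-j)+1\big)E_j,\qquad \det\cW_r=-H-\sum_j(r-j)E_j.
\]
Substituting these gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rational}]
The hypothesis is equivalent to $\kappa>r-1$, and it implies $r\leq 6$.

Suppose first that $n\geq 7$, so that $n>\kappa$ and $n>r$. For $l\gg 0$, let $\Delta_0$ be $(n-\kappa)/l$ times the pullback of a general member of $|lH|$. Put
\[
\Delta=\Delta_0+\sum_j\big(1-(r-j)(\kappa-j)\big)E_j-7E_\Sigma.
\]
By Theorem \ref{Main} and Bertini's theorem, $\Delta$ has simple normal crossing support. All its coefficients are less than one, and $K_{\widetilde Y}+\Delta\sim_{\mathbb{Q}}0$.

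Let $\pi$ be the morphism from $\widetilde Y$ to the normalization $\sigma^\nu$ of $\sigma_r(V)$. The forms of rank less than $r$ in $\sigma_r(V)$ make up a set of dimension at most $(r-1)(n-r+1)+r(r-1)$. Since $\dim\sigma_r(V)=rn$, this set has codimension at least $n-r+1\geq 2$. So $\pi$ contracts every $E_j$. It also contracts $E_\Sigma$, as $\Sigma$ has codimension at least two. Thus $\pi_*\Delta$ is effective, $K_{\sigma^\nu}+\pi_*\Delta\sim_{\mathbb{Q}}0$, and the pullback of this divisor is $K_{\widetilde Y}+\Delta$. Positivity of log discrepancies can be checked on the charts of the orbifold by \cite[Proposition 5.20]{KM}. Hence $(\sigma^\nu,\pi_*\Delta)$ is Kawamata log terminal, and $\sigma^\nu$ has rational singularities by \cite[Theorem 5.22]{KM}.

Now suppose $n<7$, and put $V'=V\oplus\Bbbk^{7-n}$. Let $R$ and $R'$ be the coordinate rings of $\sigma_r(V)$ and $\sigma_r(V')$. Scaling the second summand gives a grading of $R'$ whose degree zero part is $R$. The degree zero part of the normalization of $R'$ is normal and finite over $R$. By Lemma \ref{Chart}, the projection $\sigma_r(V')\to\sigma_r(V)$ is generically a vector bundle, so the fraction field of $R$ is algebraically closed in that of $R'$. This degree zero part is therefore the normalization of $R$. It has rational singularities by Boutot's theorem \cite{Bou}, which says that this property passes to invariants of a reductive group.
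\end{proof}

\section{The tangent spaces at the model forms}

It remains to prove Proposition \ref{Models}. For a concise form $F$, let $\mathcal{T}(F)$ be the space of forms $F'$ with the following property: for every $a\in C(F)$ there is an $a'\in\End T$ such that
\begin{equation}\label{Lift}
F'(at_1,t_2,\dots,t_d)+F(a't_1,t_2,\dots,t_d)\quad\text{is symmetric.}
\end{equation}
Suppose $F\in\so$ and $\dim C(F)=r$. Then the centroids form a vector bundle on $\so$ near $F$, so the Zariski tangent space of $\so$ at $F$ is contained in $\mathcal{T}(F)$. Since $\dim\so=r^2$, it suffices to show for each model that
\[
\dim C(F)=r,\qquad\dim\mathcal{T}(F)\leq r^2.
\]
Throughout, $u,v$ is a basis of $U$, and $w,w'$ denote elements of $U$.

\medskip
\textbf{The form $G_d$.} Put $X=D_{d-1}U$. Give $U$ degree $0$ and $X$ degree $1$. A form has degree $i$ if it vanishes unless the degrees of its arguments add up to $i$. Since $G_d$ has degree $1$, the spaces $C(G_d)$ and $\mathcal{T}(G_d)$ are graded.

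We first find the centroid. An element of degree $-1$ is a map $X\to U$, and it vanishes by Lemma \ref{Iota}. An element of degree $0$ is a pair $(\alpha,\beta)\in\End U\oplus\End X$ with $\alpha(w)x=w\beta(x)$. Then $u\alpha(v)-v\alpha(u)$ annihilates $X$, so it is zero in $\Sym^2U$. Hence $\alpha$ is a scalar, and $\beta$ is the same scalar. An element of degree $1$ is a map $a:U\to X$ with $u\,a(v)=v\,a(u)$. By exactness of the Koszul complex of $u,v$, these are the maps $a_y(w)=wy$ for $y\in D_dU$. So $\dim C(G_d)=1+(d+1)=r$.

Let $F'\in\mathcal{T}(G_d)$ have degree $i$. We apply (\ref{Lift}) to $a=a_y$, and we may take $a'$ of degree $2-i$.

If $i=3$, then $a'$ is a map $X\to U$. Exchanging two arguments from $X$ in the first two slots shows that $a'$ satisfies the hypothesis of Lemma \ref{Iota}. So $a'=0$ for all $i\geq 3$. Exchanging $w$ and $x$ then gives $F'(wy,x,\dots)=0$. The elements $wy$ span $X$, so $F'=0$.

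If $i=2$, then $F'$ is a symmetric bilinear map $\mu:X\times X\to D_{d-2}U$, and $a'=(\alpha,\beta)$. Exchanging $w$ and $x$ gives $\mu(wy,x)+\alpha(w)x=w\beta(x)$. Eliminating $\beta$, we obtain
\begin{equation}\label{Mu}
v\,\mu(uy,x)-u\,\mu(vy,x)=q_y\,x,\qquad q_y=u\alpha(v)-v\alpha(u).
\end{equation}
As this holds for all $x$, the quadric $q_y$ is determined by $\mu$ and $y$. So we have a linear map $\mu\mapsto q\in\Hom(D_dU,\Sym^2U)$. We claim that it is injective.

Suppose $q=0$. Fix $x$, and let $m:\Sym^{d-2}U\to\Sym^{d-1}U$ be the transpose of $\mu(-,x)$. By (\ref{Mu}), $u\,m(vg)=v\,m(ug)$ for all $g\in\Sym^{d-3}U$. So the rational function $m(f)/f$ is the same for all monomials $f$. Its denominator divides both $u^{d-2}$ and $v^{d-2}$, so it is a linear form $\iota(x)\in U$. Thus $\mu(x',x)=\iota(x)x'$. Since $\mu$ is symmetric, Lemma \ref{Iota} gives $\mu=0$.

The spaces of all forms of degree $0$ and of degree $1$ have dimensions $d+1$ and $d^2$. Therefore
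\[
\dim\mathcal{T}(G_d)\leq(d+1)+d^2+3(d+1)=r^2.
\]

\medskip
\textbf{The form $G'$.} The centroid is commutative and contains the projector onto $\Bbbk z$. So it equals $C(G_3)\times\Bbbk$ and has dimension $6$. Let $F'\in\mathcal{T}(G')$. Over $\Bbbk[\eta]/(\eta^2)$, the centroid of $G'+\eta F'$ surjects onto $C(G')$ with nilpotent kernel, so the projector lifts to an idempotent. This idempotent is conjugate to the projector by some $1+\eta\xi$, where $\xi$ lies in the $10$-dimensional space of off-diagonal endomorphisms. After this change of basis, the form and its centroid both split. The two components of $F'$ are then an element of $\mathcal{T}(G_3)$ and a cubic in one variable. Hence
\[
\dim\mathcal{T}(G')\leq 10+25+1=36.
\]

\medskip
\textbf{The form $G''$.} Put $X=D_2U$ and give $U,z,X$ the degrees $0,1,2$, so that $G''$ has degree $2$. Choose the basis of $U$ with $\ell(u)=1$ and $\ell(v)=0$. Let $\ell^e\in D_eU$ be the function $w_1\cdots w_e\mapsto\prod\ell(w_i)$.

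As for $G_3$, the centroid vanishes in degree $-2$, consists of the scalars in degree $0$, and consists of the $a_y$ with $y\in D_3U$ in degree $2$. An endomorphism of degree $-1$ has the shape
\begin{equation}\label{MinusOne}
z\mapsto w_0,\qquad x\mapsto\rho(x)z.
\end{equation}
If it lies in the centroid, the arguments $(w,z,x)$ give $0=x(w_0w)=\rho(x)\ell(w)$, so it is zero. An endomorphism of degree $1$ has the shape $w\mapsto\xi(w)z$, $z\mapsto x_0$. It lies in the centroid exactly when $\xi(w)\ell(w')=x_0(ww')$, that is, when $(\xi,x_0)$ is a multiple of $(\ell,\ell^2)$. So $\dim C(G'')=6$.

The spaces of all forms of degree $0,1,2,3$ have dimensions $4,3,11,7$, with sum $25$. Let $F'\in\mathcal{T}(G'')$ have degree $i\geq 4$. We apply (\ref{Lift}) to $a=a_y$, with $a'$ of degree $4-i$.

If $i=6$, then $a'$ is a map $X\to U$. As for $G_d$, Lemma \ref{Iota} gives $a'=0$, and then $F'=0$.

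If $i=5$, then $a'$ has the shape (\ref{MinusOne}). The arguments $(w,z,x)$ give
\[
F'(wy,z,x)=x(w_0w)=\rho(x)\ell(w).
\]
Taking $w=v$ shows that $w_0=0$, and hence $F'=0$.

If $i=4$, then $F'$ consists of a symmetric bilinear map $\mu:X\times X\to D_1U$ and the linear function $\theta=F'(-,z,z)$ on $X$. Let $\alpha$ be the restriction of $a'$ to $U$. Equation (\ref{Mu}) holds as before, and for $x=\ell^2$ its right side is $\ell(\alpha(v))$. The arguments $(v,z,z)$ give $\theta(vy)+\ell(\alpha(v))=0$. Combining the two, we get
\[
\theta(vy)=u\,\mu(vy,\ell^2)-v\,\mu(uy,\ell^2)\qquad\text{for all }y\in D_3U.
\]
Since $vy$ runs through all of $X$, the function $\theta$ is determined by $\mu$. Taking $y=\ell^3$ gives $v\,\mu(\ell^2,\ell^2)=0$, a nontrivial condition on the $12$-dimensional space of maps $\mu$.

Altogether, $\dim\mathcal{T}(G'')\leq 25+11=36$, and Proposition \ref{Models} is proved. \qed

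\end{document}
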